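\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diaplus}{\diamondsuit^+}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\RO}{RO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Chain homogeneous Souslin algebras from generic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharfenberger-Fabian showed that $\diaplus$ yields a Souslin algebra whose
maximal chains all have the same order type. We give a short proof of this
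theorem, including its additional homogeneity clauses, from a tree whose
definition involves no bookkeeping.
\end{abstract}
\maketitle

\section*{Introduction}

In 1920 Souslin asked whether the countable chain condition can replace
separability in Cantor's characterisation of the real line. The answer is
independent of {\sf ZFC}, and a counterexample can be presented as a line, as a
tree or as a complete Boolean algebra. In general the algebra does not
determine the line. Each maximal chain of a Souslin algebra is a Souslin line,
but different chains may have different order types.

A Boolean algebra whose maximal chains all have the same order type is called
\emph{chain homogeneous}. Answering a question of Koppelberg,
Scharfenberger-Fabian \cite[Theorem 5.2]{SF} constructed from $\diaplus$ a
chain homogeneous Souslin algebra with strong extension properties for
isomorphisms between subalgebras. His proof, the only one known to us, builds a
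tree together with all the required isomorphisms. Each limit level has to be
closed under the maps chosen so far and to respect a family of equivalence
relations, and this is arranged by descriptive set theory.

We prove the same theorem by separating the tree from the isomorphisms. At a
limit stage $\alpha$ we take two countable models $N_\alpha\in M_\alpha$, the
first of which contains the $\diaplus$-guesses, and follow one rule:
\begin{quote}
\emph{extend exactly those branches which lie in $M_\alpha$ and are generic
over $N_\alpha$.}
\end{quote}
On a club of levels, every complete subalgebra then obeys the same rule, and
every isomorphism that belongs to $N_\alpha$ respects it. So isomorphisms can
be built after the tree is finished, and only their successor steps require a
choice. This removes the bookkeeping, the Reduction Lemma with its supporting
descriptive set theory, the representation of arbitrary subalgebras by tree
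equivalence relations, and the separate recursion for the chain of subalgebras.

Most ingredients are old. Sealing antichains by branches generic over a
countable model goes back to Jensen; see \cite{DJ} and \cite[\S2.1]{AS}. The
principle $\diaplus$ is used to produce isomorphisms in \cite[\S V.3]{DJ}, in
Baumgartner's minimal Aronszajn line \cite{Bau} (see also \cite{Sou}), and in
\cite{SF}. From the last we take the recursion along a guessed club and the
orders of Section~\ref{sec:chains}, which are called wipers there. The proof of
Lemma~\ref{lm:generic} is the usual quotient forcing argument, and the
back-and-forth arguments follow Cantor and Kurepa. What we add is the decision
to take \emph{all} generic branches in a second model, and the observation that
this choice is inherited by subalgebras.

From his theorem Scharfenberger-Fabian also derives a chain homogeneous Souslin
algebra that is not generated by $\aleph_1$ elements \cite[Theorem 5.3]{SF}. We
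obtain this consequence only under the further hypothesis $\square_{\omega_1}$.
Some further hypothesis is needed: the consequence fails in a model of
$\diaplus$ which Sakai constructs from a supercompact cardinal in a recent
preprint \cite{Sak}.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:chains}
and~\ref{sec:nice} supply the successor steps. The main theorem is stated in
Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}.
Section~\ref{sec:remarks}, on which the proof does not depend, contains the
negative result just mentioned.

\section{Preliminaries}\label{sec:prelim}

\subsection{Souslin algebras and their levels}

A \emph{Souslin algebra} is a complete, atomless, $\aleph_0$-distributive
Boolean algebra with the c.c.c. It is \emph{small} if it is completely
generated by $\aleph_1$ elements, and \emph{big} otherwise. Subalgebras are
always complete subalgebras, and $\langle Y\rangle$ is the subalgebra generated
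by $Y$. The atomless subalgebras are the \emph{Souslin subalgebras}. By the
c.c.c., every sum equals a countable subsum. Hence the union of an increasing
$\omega_1$-sequence of subalgebras is a subalgebra.

A tree is \emph{normal} if it has a root, every node splits and extends to all
higher levels, and nodes of limit height are determined by their predecessors.
A \emph{Souslinisation} of an algebra is a dense subset which is a normal
Souslin tree under the reversed order. The regular open algebra $\RO T$ of a
normal Souslin tree $T$ is a Souslin algebra of cardinality $2^{\aleph_0}$,
souslinised by a copy of $T$; see \cite[\S14]{Kop}.

Until the end of Section~\ref{sec:nice}, $\B$ is a Souslin algebra of
cardinality $\aleph_1$. We take $\omega_1$ as its underlying set, so that
$Y\cap\alpha$ is a countable part of $Y$ for $Y\subseteq\B$ and
$\alpha<\omega_1$. Inequalities between elements of $\B$ refer to the Boolean
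order. Clubs of $\omega_1$ are taken to consist of non-zero limit ordinals.

For countable $Y\subseteq\B$ let $\at(Y)$ be the set of non-zero products
$\prod_{y\in Y}\pm y$. By distributivity this is a partition of unity. It is
countable, and it is the set of atoms of $\langle Y\rangle$. The \emph{levels}
of a subalgebra $\A$ are
\[
L_\alpha(\A)=\at(\A\cap\alpha)\qquad(\alpha<\omega_1).
\]
Thus $L_0(\A)=\{1\}$, the partition $L_\alpha(\A)$ gets finer as $\alpha$ or
$\A$ grows, and each element of $\A$ is a sum of members of $L_\alpha(\A)$ for
all large $\alpha$. For limit $\alpha$, a \emph{branch} of
$L_{<\alpha}(\A)=\bigcup_{\beta<\alpha}L_\beta(\A)$ is a chain that contains a
member of every level below $\alpha$; we use the word in the same way for
trees. The members of $L_\alpha(\A)$ are the non-zero products of branches.

Let $\beta<\alpha$. A bijection $f:L_\alpha(\A)\to L_\alpha(\A')$
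\emph{refines} a bijection $g:L_\beta(\A)\to L_\beta(\A')$ if $x\le y$ implies
$f(x)\le g(y)$. Equivalently, the isomorphism
$\langle\A\cap\alpha\rangle\to\langle\A'\cap\alpha\rangle$ induced by $f$
extends the one induced by $g$.

\begin{lm}\label{lm:levels}
Let $\A$ be a subalgebra of $\B$.
\begin{enumerate}[a)]
\item If $(Y_\alpha)_{\alpha<\omega_1}$ is a continuous increasing sequence of
countable sets whose union generates $\A$, then $L_\alpha(\A)=\at(Y_\alpha)$
for club many $\alpha$.
\item If $\A$ is atomless, then for club many $\alpha$ every member of
$L_{<\alpha}(\A)$ has infinitely many members of $L_\alpha(\A)$ below it.
\end{enumerate}
\end{lm}

\begin{proof}
a) The union of the $\langle Y_\alpha\rangle$ is a subalgebra, hence equal to
$\A$. So club many $\alpha$ satisfy
$Y_\alpha\subseteq\A\cap\alpha\subseteq\langle Y_\alpha\rangle$.

b) Split each non-zero element of $\A$ into $\aleph_0$ pieces in $\A$. For club
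many $\alpha$, the pieces of all members of $L_{<\alpha}(\A)$ lie in
$\A\cap\alpha$.
\end{proof}

By a), an isomorphism $\A\to\A'$ maps $L_\alpha(\A)$ onto $L_\alpha(\A')$ for
club many $\alpha$.

\subsection{Jensen's principle $\diaplus$}

The principle $\diaplus$ provides countable sets
$S_\alpha\subseteq\mathcal P(\alpha)$, $\alpha<\omega_1$, such that for every
$X\subseteq\omega_1$ there is a club $E$ with
$X\cap\alpha,\,E\cap\alpha\in S_\alpha$ for all $\alpha\in E$. It implies
{\sf CH}.

Fix a well-order $\lhd$ of the set $H(\omega_1)$ of hereditarily countable
sets. By a \emph{model} we mean a countable elementary submodel of
$(H(\omega_1),\in,\lhd)$. Models are transitive and belong to $H(\omega_1)$.

\begin{lm}\label{lm:guess}
For each limit $\alpha<\omega_1$ let $N_\alpha$ be a model with
$\alpha,S_\alpha\in N_\alpha$. Given $F:\omega_1\to H(\omega_1)$ and a club
$C$, there is a club $D\subseteq C$ such that
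$F\uhr\alpha,\,D\cap\alpha\in N_\alpha$ for all $\alpha\in D$.
\end{lm}

\begin{proof}
We may assume that $\omega\alpha=\alpha$ for $\alpha\in C$. Let
$r_\beta\subseteq\omega$ code the pair $(F(\beta),C\cap\beta)$, and let $E$ be
the club given by $\diaplus$ for
$X=\{\omega\beta+n\mid\beta<\omega_1,\ n\in r_\beta\}$. For $\alpha\in C$, both
$F\uhr\alpha$ and $C\cap\alpha$ are definable from $\alpha$ and $X\cap\alpha$.
So $D=C\cap E$ works.
\end{proof}

\section{Maximal chains and ordered levels}\label{sec:chains}

Let $K$ be a maximal chain of $\B$. For $x,y\in\at(K\cap\alpha)$ write
$x\prec y$ if $x\le k$ and $y\le-k$ for some $k\in K\cap\alpha$. This is a
linear order, and every $k\in K\cap\alpha$ is the sum of an initial segment. If
$\beta<\alpha$ and $x\prec y$ in $\at(K\cap\beta)$, then the members of
$\at(K\cap\alpha)$ below $x$ precede those below $y$.

\begin{lm}\label{lm:chain}
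The algebra $\langle K\rangle$ is atomless. For club many $\alpha$ we have
$L_\alpha(\langle K\rangle)=\at(K\cap\alpha)$, and for all $\beta<\alpha$ and
$x\in\at(K\cap\beta)$ the members of $\at(K\cap\alpha)$ below $x$ are ordered
like the rationals.
\end{lm}

\begin{proof}
By maximality $K$ is closed under sums and products and, since $\B$ is
atomless, has no jumps. An atom $a$ of $\langle K\rangle$ would produce the
jump $\sum\{k\in K\mid ka=0\}<\prod\{k\in K\mid a\le k\}$, so there is none.

Each $k\in K$ satisfies $k=\sum\{l\in K\mid l<k\}=\prod\{l\in K\mid l>k\}$, and
countably many $l$ suffice. Each $x\in\at(K\cap\beta)$ has the form $k_1-k_0$
with $k_0<k_1$ in $K$. Take $\alpha$ such that $K\cap\alpha$ contains these
countably many $l$ for each of its members $k$, and contains $k_0,k_1$ for all
$\beta<\alpha$ and all $x$. By Lemma~\ref{lm:levels} we may also require
$L_\alpha(\langle K\rangle)=\at(K\cap\alpha)$. There are club many such
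$\alpha$.

For $y\in\at(K\cap\alpha)$, the set $\{k\in K\cap\alpha\mid y\le k\}$ now has
no least element, and its complement in $K\cap\alpha$ has no greatest. So if
$k$ witnesses $y\prec z$, there is $l\in K\cap\alpha$ with $y\le l<k$, and any
member of the level below $k-l$ lies between $y$ and $z$. Likewise, if
$y\le x=k_1-k_0$, there are $k_0<l_0<l_1<k_1$ in $K\cap\alpha$ with
$y\le l_1-l_0$. Members of the level below $l_0-k_0$ and below $k_1-l_1$ then
lie below $x$, on either side of $y$. Cantor's theorem finishes the proof.
\end{proof}

\section{Nice subalgebras}\label{sec:nice}

The following notions from \cite{SF} occur in the statement of the theorem. In
a) we have merged the conditions called niceness and $\infty$-niceness there;
the remaining condition, honesty, follows from them.

\begin{defi}
\begin{enumerate}[a)]
\item A subalgebra $\A$ of a Souslin algebra $\A'$ is \emph{$\infty$-nice in}
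$\A'$ if there are an $\aleph_0$-branching Souslinisation $T$ of $\A'$ and an
equivalence relation $\equiv$ on $T$ as follows. Equivalent nodes have the same
height and equivalent predecessors, the tree $T/{\equiv}$ is normal and
$\aleph_0$-branching, the sums of the classes generate $\A$, and whenever
$s\equiv t<_Tt'$ there are infinitely many $s'>_Ts$ with $s'\equiv t'$.
\item A sequence $(\C_\nu)$ of subalgebras is a \emph{continuous $\infty$-nice
chain} if $\C_\mu$ is $\infty$-nice in $\C_\nu$ for $\mu<\nu$, and
$\C_\nu=\langle\bigcup_{\mu<\nu}\C_\mu\rangle$ for limit $\nu$. It is such a
chain \emph{of} $\B$ if, in addition, its members are $\infty$-nice in $\B$.
\end{enumerate}
\end{defi}

\begin{lm}\label{lm:nice}
Let $\A\subseteq\A'$ be subalgebras of $\B$. Then $\A$ is $\infty$-nice in
$\A'$ if and only if $\A$ is atomless and some club $C$ has the following
property.
\begin{itemize}
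\item[(N)] If $\beta<\alpha$ are in $C\cup\{0\}$, and $s\in L_\beta(\A')$ and
$u\in L_\alpha(\A)$ lie below the same member of $L_\beta(\A)$, then infinitely
many members of $L_\alpha(\A')$ lie below $su$.
\end{itemize}
\end{lm}

\begin{proof}
Let $T$ and $\equiv$ be given. By Lemma~\ref{lm:levels}.a) and the normality of
$T$ and $T/{\equiv}$, for club many $\alpha$ we have $L_\alpha(\A')=T_\alpha$,
while $L_\alpha(\A)$ consists of the sums of the classes in $T_\alpha$. On this
club (N) repeats the definition, and $\A$ is atomless because $T/{\equiv}$
branches.

Conversely, thin out $C$ so that Lemma~\ref{lm:levels}.b) holds on it for $\A$.
Let $T$ have the levels $L_\alpha(\A')$, $\alpha\in C\cup\{0\}$, and call two
members of $L_\alpha(\A')$ equivalent if they lie below the same member of
$L_\alpha(\A)$.
\end{proof}

Suppose that $C$ satisfies (N) for $\A\subseteq\A'$, and that either $\A'=\A''$
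or $C$ satisfies (N) for $\A'\subseteq\A''$. For $\beta<\alpha$ in
$C\cup\{0\}$ we then have:
\begin{itemize}
\item[($*$)] If $t\in L_\beta(\A'')$ and $u\in L_\alpha(\A)$ lie below the same
member of $L_\beta(\A)$, then $tu$ meets infinitely many members of
$L_\alpha(\A')$.
\end{itemize}
Indeed, let $s\in L_\beta(\A')$ lie above $t$. Infinitely many members of
$L_\alpha(\A')$ lie below $su$ by the first assumption, and each of them meets
$t$ by the second. In particular, $\infty$-niceness is transitive.

Now let $0<\lambda<\omega_1$, let $(\C_\nu)_{\nu\le\lambda}$ and
$(\C'_\nu)_{\nu\le\lambda}$ be continuous $\infty$-nice chains, and let
$\psi:\C_0\to\C_0'$ be an isomorphism. For $x,y\in L_\alpha(\C_\lambda)$ write
$x\equiv_\nu y$ if $x$ and $y$ lie below the same member of $L_\alpha(\C_\nu)$,
and similarly for the second chain. Call a bijection
$f:L_\alpha(\C_\lambda)\to L_\alpha(\C'_\lambda)$ \emph{good} if
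\begin{equation}\label{eq:good}
x\equiv_\nu y\iff f(x)\equiv_\nu f(y)
\qquad\text{and}\qquad
x\le u\iff f(x)\le\psi(u)
\end{equation}
for all $x,y\in\dom f$, $\nu\le\lambda$ and $u\in L_\alpha(\C_0)$.

\begin{lm}\label{lm:step}
There is a club $C$ such that, for $\beta<\alpha$ in $C\cup\{0\}$, every good
bijection $g$ at level $\beta$ is refined by a good bijection at level
$\alpha$.
\end{lm}

\begin{proof}
Choose $C$ to satisfy (N) for all pairs from either chain, and such that for
$\alpha\in C$ the map $\psi$ takes $L_\alpha(\C_0)$ onto $L_\alpha(\C'_0)$.
Require also that on these levels, for both chains and each limit
$\nu\le\lambda$, the relation $\equiv_\nu$ is the intersection of the
$\equiv_\mu$, $\mu<\nu$. This is possible by Lemma~\ref{lm:levels}.a) with
$Y_\alpha=\bigcup_{\mu<\nu}\C_\mu\cap\alpha$.

For $x\in L_\alpha(\C_\lambda)$ let $\bar x\in L_\beta(\C_\lambda)$ lie above
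$x$. We go back and forth with the finite partial maps $f$ that satisfy
\eqref{eq:good} and $f(x)\le g(\bar x)$. By symmetry it suffices to add a new
point $x$ to the domain of such an $f$.

Let $\nu$ be least such that $x\not\equiv_\nu y$ for all $y\in\dom f$. It
exists since $\equiv_\lambda$ is equality, and it is not a limit since $f$ is
finite. If $\nu=0$, let $\mu=0$ and let $u$ be the $\psi$-image of the member
of $L_\alpha(\C_0)$ above $x$. If $\nu=\mu+1$, pick $y\in\dom f$ with
$x\equiv_\mu y$ and let $u$ be the member of $L_\alpha(\C'_\mu)$ above $f(y)$.
In both cases $g(\bar x)$ and $u$ lie below the same member of
$L_\beta(\C'_\mu)$, because $g$ is good. By ($*$) for
$\C'_\mu\subseteq\C'_{\mu+1}\subseteq\C'_\lambda$, there is
$x'\in L_\alpha(\C'_\lambda)$ below $g(\bar x)u$ which is
$\equiv_{\mu+1}$-equivalent to no member of $\ran f$. Send $x$ to $x'$.

If $\nu=0$, then $x$ and $x'$ lie in new $\equiv_0$-classes which correspond
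under $\psi$. Otherwise $x\equiv_\xi y$ and $x'\equiv_\xi f(y)$ for
$\xi\le\mu$, while for $\xi>\mu$ both points lie in new $\equiv_\xi$-classes.
So \eqref{eq:good} is preserved.
\end{proof}

\section{Statement of the main results}\label{sec:statement}

\begin{thm}[Scharfenberger-Fabian]\label{thm:main}
Under $\diaplus$ there is a small, chain homogeneous Souslin algebra $\B$ which
is isomorphic to each of its Souslin subalgebras and has the following
properties.
\begin{enumerate}[a)]
\item Every isomorphism between $\infty$-nice subalgebras of $\B$ extends to an
automorphism of $\B$.
\item Some continuous $\infty$-nice chain $(\A_i)_{i<\omega_1}$ of $\B$
satisfies:
\begin{enumerate}[(i)]
\item its union is $\B$;
\item whenever $\lambda$ is a countable limit ordinal and
$(\C_\nu)_{\nu\le\lambda}$ is a continuous $\infty$-nice chain of $\B$, some
isomorphism $\A_\lambda\to\C_\lambda$ maps $\A_\nu$ onto $\C_\nu$ for every
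$\nu<\lambda$.
\end{enumerate}
\end{enumerate}
\end{thm}

Before proving this we derive the result on big algebras. The iteration is that
of \cite{SF}, steered by a square sequence in the manner of Jensen \cite{DJ}.
Recall that $\square_{\omega_1}$ provides, for limit $\delta<\omega_2$, closed
unbounded sets $E_\delta\subseteq\delta$ of order type at most $\omega_1$ such
that $E_\gamma=E_\delta\cap\gamma$ for all limit points $\gamma<\delta$ of
$E_\delta$.

\begin{thm}\label{thm:big}
Assume $\diaplus$ and $\square_{\omega_1}$, and let $\B$ be as in
Theorem~\ref{thm:main}. Then some big, chain homogeneous Souslin algebra has
all its small Souslin subalgebras isomorphic to $\B$.
\end{thm}

\begin{proof}[Proof from Theorem~\ref{thm:main}]
Put $\A_{\omega_1}=\B$, and let $(\delta(\nu))_{\nu<o(\delta)}$ enumerate
$E_\delta$ increasingly. We construct copies $\B_\delta$ of $\B$ for
$\delta<\omega_2$, each $\infty$-nice in the later ones. For limit $\delta$ we
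also construct an isomorphism $j_\delta:\A_{o(\delta)}\to\B_\delta$ which maps
each $\A_\nu$, $\nu<o(\delta)$, onto $\B_{\delta(\nu)}$ and extends $j_\gamma$
for all limit points $\gamma<\delta$ of $E_\delta$.

At successor steps let the pair $\B_\delta\subseteq\B_{\delta+1}$ be a copy of
$\A_0\subseteq\B$. Let $\delta$ be a limit. If the limit points $\gamma<\delta$
of $E_\delta$ are cofinal in $\delta$, let $j$ be the union of their maps
$j_\gamma$. Otherwise $o(\delta)=\nu+\omega$, where $\nu$ is zero or a limit.
Start with any isomorphism $\A_0\to\B_{\delta(0)}$ or with $j_{\delta(\nu)}$,
respectively. Extend it successively to isomorphisms
$\A_{\nu+n}\to\B_{\delta(\nu+n)}$ by a), which applies because all these
algebras are copies of $\B$, and let $j$ be the union. In both cases $j$ maps
$\bigcup_{\nu<o(\delta)}\A_\nu$ isomorphically onto
$\bigcup_{\gamma<\delta}\B_\gamma$. Obtain $\B_\delta$ and $j_\delta$ by
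adjoining new images for the remaining elements of $\A_{o(\delta)}$. By
transitivity, every earlier $\B_\gamma$ is $\infty$-nice in $\B_\delta$.

Each subset of $\B^*=\bigcup_{\delta<\omega_2}\B_\delta$ of size $\aleph_1$
lies in some $\B_\delta$. Hence $\B^*$ is a big Souslin algebra, and its small
Souslin subalgebras are copies of $\B$. A chain of $\B^*$ contains no strictly
monotone $\omega_1$-sequence, so it has at most $2^{\aleph_0}=\aleph_1$
elements by the Erd\H{o}s--Rado theorem. Any two maximal chains therefore lie
in one $\B_\delta$ and are isomorphic.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The tree}

We define countable sets $T_\alpha$ of functions $\alpha\to\omega$, the levels
of a tree $T$ ordered by extension. Let $T_0=\{\varnothing\}$ and
$T_{\alpha+1}=\{t^\frown n\mid t\in T_\alpha,\ n<\omega\}$. For limit $\alpha$
choose models $N_\alpha$ and $M_\alpha$ with
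\[
S_\alpha,\ (T_\beta)_{\beta<\alpha}\ \in\ N_\alpha\ \in\ M_\alpha .
\]
Call a branch of $T_{<\alpha}$ \emph{$\alpha$-generic} if it belongs to
$M_\alpha$ and meets every dense set that belongs to $N_\alpha$. The same term
will be used for branches of $L_{<\alpha}(\A)$. Put
\[
T_\alpha=\Bigl\{\,\bigcup b\Bigm| b\text{ is an $\alpha$-generic branch of }
T_{<\alpha}\Bigr\}.
\]
This completes the construction.

Since $N_\alpha$ is countable, each node of $T_{<\alpha}$ lies on a branch
meeting all dense sets in $N_\alpha$, and by elementarity it lies on one in
$M_\alpha$. So $T$ is normal. Let $W\subseteq T$ be a maximal antichain. By
Lemma~\ref{lm:guess} there is a limit $\alpha$ such that $W\cap T_{<\alpha}$ is
a maximal antichain of $T_{<\alpha}$ and belongs to $N_\alpha$. Every node of
$T_\alpha$ extends one of its members, whence $W\subseteq T_{<\alpha}$. Thus
$T$ is a Souslin tree, and $\B=\RO T$ is a small Souslin algebra of cardinality
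$\aleph_1$. We take $\omega_1$ as its underlying set and write $[t]$ for the
element corresponding to $t\in T$.

\subsection{Subalgebras obey the same rule}

\begin{lm}\label{lm:generic}
Let $\A$ be a subalgebra of $\B$. For club many $\alpha$, the ordered set
$L_{<\alpha}(\A)$ and its sequence of levels belong to $N_\alpha$, and its
branches with non-zero product are exactly the $\alpha$-generic ones.
\end{lm}

\begin{proof}
For $x\in\B$ let $h(x)$ be the least element of $\A$ above $x$. Every non-zero
element of $\A$ below $h(x)$ meets $x$. Write
$P=\{[t]\mid t\in T_{<\alpha}\}$ and $Q=L_{<\alpha}(\A)$. For club many
$\alpha$,
\begin{itemize}
\item every level of $Q$ is refined by a level of $P$;
\item $h(p)$ is a sum of members of $Q$ for every $p\in P$;
\item $P\cup Q\cup h[P]\subseteq\alpha$, and $N_\alpha$ contains the map
$t\mapsto[t]$ on $T_{<\alpha}$, the sequence of levels of $Q$, and the
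restrictions to $\alpha$ of $h$ and of the Boolean order.
\end{itemize}
The last item uses Lemma~\ref{lm:guess}. Fix such an $\alpha$. A branch $b$ of
$P$ determines the branch
$\pi(b)=\{q\in Q\mid p\le q\text{ for some }p\in b\}$ of $Q$. The products of
the $\alpha$-generic branches of $P$ are the elements $[t]$, $t\in T_\alpha$,
which form a partition of unity. So the branches of $Q$ with non-zero product
are exactly the $\pi(b)$ with $b$ $\alpha$-generic. We show that these are the
$\alpha$-generic branches of $Q$.

Let $b$ be $\alpha$-generic. Then $\pi(b)\in M_\alpha$. Let $E\in N_\alpha$ be
dense in $Q$. Given $p\in P$, take $q\in E$ below $h(p)$ and then $p'\in P$
below $pq$. Thus the members of $P$ lying below a member of $E$ form a dense
set in $N_\alpha$, and $\pi(b)$ meets $E$.

Conversely, let $c$ be an $\alpha$-generic branch of $Q$, and put
\[
P_c=\{p\in P\mid q\le h(p)\text{ for some }q\in c\}.
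\]
Clearly $1\in P_c$. Let $q_0\in c$ witness $p\in P_c$, and let $E\in N_\alpha$
be dense in $P$. For each $q\le q_0$ in $Q$ there is $p'\in E$ below $pq$, and
then there is $q'\in Q$ with $q'\le h(p')\le q$. So the set
\[
\{q'\in Q\mid q'\le h(p')\text{ for some }p'\in E\text{ with }p'\le p\}
\in N_\alpha
\]
is dense below $q_0$, and $c$ meets it. In other words, some member of
$E\cap P_c$ lies below $p$. Hence there is a descending sequence in $P_c$
meeting all dense subsets of $P$ in $N_\alpha$, and by elementarity there is
one in $M_\alpha$. It generates an $\alpha$-generic branch $b$. Every member of
$b$ meets every member of $c$, so $\pi(b)=c$.
\end{proof}

\subsection{Building isomorphisms}

All the isomorphisms we need come from one lemma.

\begin{lm}\label{lm:iso}
Let $\A,\A'$ be subalgebras of $\B$ and let $C$ be a club. For each
$\alpha\in C\cup\{0\}$ let $L_\alpha(\A)$ and $L_\alpha(\A')$ carry structures
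for a common countable language, and call the isomorphisms between these
structures \emph{good}. Assume:
\begin{enumerate}[\upshape(I)]
\item the unique map at level $0$ is good;
\item for $\beta<\alpha$ in $C\cup\{0\}$, every good map at level $\beta$ is
refined by a good map at level $\alpha$;
\item for $\alpha\in C$, a bijection at level $\alpha$ is good if it refines
good maps at unboundedly many levels below $\alpha$.
\end{enumerate}
Then some isomorphism $\varphi:\A\to\A'$ restricts to a good map on club many
levels.
\end{lm}

\begin{proof}
Let $F(\alpha)$ record the levels of $\A$ and $\A'$ up to and including
$\alpha$, their Boolean order, and the two structures at level $\alpha$ if
these are defined. Take a club $D\subseteq C$ as in Lemma~\ref{lm:guess} on
which the conclusion of Lemma~\ref{lm:generic} holds for both algebras. We
define good maps $f_\alpha$, $\alpha\in D\cup\{0\}$, each refining the earlier
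ones. Start with (I). At a successor step take the $\lhd$-least good refinement
of the preceding map.

Let $\alpha$ be a limit point of $D$. At most one bijection at level $\alpha$
refines all earlier maps, and we have to show that there is one. The sequence
of earlier maps is definable in $(H(\omega_1),\in,\lhd)$ from $F\uhr\alpha$ and
$D\cap\alpha$: it takes least good refinements at successor steps and unique
common refinements at limit steps. It therefore belongs to $N_\alpha$. Its
union is an order isomorphism between dense subsets of $L_{<\alpha}(\A)$ and
$L_{<\alpha}(\A')$. As this isomorphism lies in $N_\alpha\subseteq M_\alpha$,
it matches the $\alpha$-generic branches of the two sides. By
Lemma~\ref{lm:generic} these correspond to the members of $L_\alpha(\A)$ and
$L_\alpha(\A')$. This gives the bijection $f_\alpha$, which is good by (III).

The $f_\alpha$ induce an increasing sequence of isomorphisms
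$\langle\A\cap\alpha\rangle\to\langle\A'\cap\alpha\rangle$. Let $\varphi$ be
their union.
\end{proof}

\subsection{Chain homogeneity}\label{sec:chainhom}

If $\A$ and $\A'$ are atomless, Lemma~\ref{lm:iso} applies with the empty
language, (II) being a consequence of Lemma~\ref{lm:levels}.b). So every
Souslin subalgebra of $\B$ is isomorphic to $\B$.

Let $K,K'$ be maximal chains of $\B$. On a club given by Lemma~\ref{lm:chain}
for both chains, equip the levels of $\langle K\rangle$ and $\langle K'\rangle$
with the orders $\prec$. To refine a good map $g$, map the copy of the
rationals below each $x$ onto the copy below $g(x)$. This proves (II).
Condition (III) holds because two distinct members of a limit level have
distinct predecessors on all sufficiently high lower levels, and are ordered as
these are.

Let $\varphi:\langle K\rangle\to\langle K'\rangle$ be the resulting
isomorphism. For $k\in K$ and $k'\in K'$, the elements $\varphi(k)$ and $k'$
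are sums of initial segments of one sufficiently high level, hence comparable.
By maximality $\varphi[K]\subseteq K'$, and by symmetry equality holds. So $\B$
is chain homogeneous.

\subsection{Extending isomorphisms}

\begin{prp}\label{prp:extend}
Let $0<\lambda<\omega_1$, and let $(\C_\nu)_{\nu\le\lambda}$ and
$(\C'_\nu)_{\nu\le\lambda}$ be continuous $\infty$-nice chains consisting of
subalgebras of $\B$. Every isomorphism $\psi:\C_0\to\C'_0$ extends to an
isomorphism $\C_\lambda\to\C'_\lambda$ which maps each $\C_\nu$ onto $\C'_\nu$.
\end{prp}

\begin{proof}
The bijections satisfying \eqref{eq:good} are the isomorphisms for a language
with the relations $\equiv_\nu$ and one unary predicate for each
$u\in L_\alpha(\C_0)$. Condition (I) is trivial and (II) is
Lemma~\ref{lm:step}. Condition (III) holds because each member of a limit level
of $\C_\nu$ or $\C'_\nu$ is the product of its predecessors, and $\psi$
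preserves products. Let $\varphi$ be given by Lemma~\ref{lm:iso}. The members
of $L_\alpha(\C_\nu)$ are the sums of the $\equiv_\nu$-classes. So for club
many $\alpha$, the map $\varphi$ takes $L_\alpha(\C_\nu)$ onto
$L_\alpha(\C'_\nu)$ and agrees with $\psi$ on $L_\alpha(\C_0)$. These levels
generate the respective algebras.
\end{proof}

The case $\lambda=1$, $\C_1=\C'_1=\B$ is part a) of the theorem.

\subsection{The $\infty$-nice chain}

For $\beta\le\alpha$, $s\in T_\beta$ and $t\in T_\alpha$ let
$s*t=s\cup t\uhr[\beta,\alpha)$. We claim that $s*t\in T_\alpha$, and argue by
induction on $\alpha$. Successor steps are trivial. For limit $\alpha>\beta$,
the map $r\mapsto s*r$ is an isomorphism between the parts of $T_{<\alpha}$
above $t\uhr\beta$ and above $s$. It belongs to $N_\alpha$, so it preserves
$\alpha$-generic branches. This proves the claim. In particular, changing one
value of a node yields a node.

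For $X\subseteq\omega_1$ let $\A(X)$ be generated by the elements
\[
\sum\{[t]\mid t\in T_{\gamma+1},\ t(\gamma)=n\}\qquad(\gamma\in X,\ n<\omega).
\]
Then $\A(\omega_1)=\B$. By Lemma~\ref{lm:levels}.a), for club many $\alpha$ the
level $L_\alpha(\A(X))$ arises from $T_\alpha$ by summing the nodes that agree
on $X\cap\alpha$.

Suppose that $X\subseteq Y$ and that $Y\setminus X$ is unbounded. Take a club
$C$ on which this description holds for $X$ and $Y$, and whose members are
limit points of $Y\setminus X$. Let $\beta<\alpha$ be in $C\cup\{0\}$, and let
$s\in T_\beta$ and $t\in T_\alpha$ agree on $X\cap\beta$. Pick
$\gamma\in Y\setminus X$ with $\beta\le\gamma<\alpha$ and vary the value of
$s*t$ at $\gamma$. The resulting nodes extend $s$, agree with $t$ on
$X\cap\alpha$, and differ pairwise on $Y\cap\alpha$. This is (N) for
$\A(X)\subseteq\A(Y)$. The case $X=\varnothing$ shows that $\A(Y)$ is atomless
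for unbounded $Y$. By Lemma~\ref{lm:nice}, $\A(X)$ is therefore $\infty$-nice
in $\A(Y)$ whenever $X$ and $Y\setminus X$ are both unbounded.

Choose a continuous increasing sequence $(X_i)_{i<\omega_1}$ with union
$\omega_1$ such that $X_0$ and all $X_{i+1}\setminus X_i$ are unbounded. The
algebras $\A_i=\A(X_i)$ form a continuous $\infty$-nice chain of $\B$. Their
union is a subalgebra containing all the generators, which gives b)(i). Given
$(\C_\nu)_{\nu\le\lambda}$ as in b)(ii), take an isomorphism $\A_0\to\C_0$ from
Section~\ref{sec:chainhom} and extend it by Proposition~\ref{prp:extend}.
Theorem~\ref{thm:main} is proved.\hfill$\square$

\section{Remarks and open problems}\label{sec:remarks}

\subsection{On the hypothesis of Theorem \ref{thm:big}}

In \cite[Theorem 5.3]{SF} the conclusion of Theorem~\ref{thm:big} is stated
under $\diaplus$ alone. At stages of cofinality $\omega_1$, the argument there
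needs the union of an increasing $\omega$-sequence of isomorphisms to extend to
the generated subalgebras. Property b)(ii) provides some isomorphism between
these subalgebras, but not one extending the given maps. We show that this
difficulty is essential.

We quote three results. Here $\infty$-{\sf SCFA} is the forcing axiom for
$\infty$-subcomplete forcing. Call an elementary embedding $\sigma:\bar N\to N$
\emph{$\theta$-admissible} if $N=(L_\tau[R],\in,R\cap L_\tau[R])$ satisfies
${\sf ZFC}^-$, $H(\theta)\subseteq N$, $\theta\in\ran\sigma$, and $\bar N$ is
countable, transitive and full in Jensen's sense \cite[\S2.3]{Fuc}. Fullness is
only passed from one quoted result to another.
\begin{itemize}
\item[(S)] If a supercompact cardinal is consistent, then so is $\diaplus$
together with $\infty$-{\sf SCFA}. Both follow from the axiom
$\vec K$-{\sf SCFA} shown consistent by Sakai \cite{Sak}.
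\item[(J)] Under {\sf CH}, Namba forcing is subcomplete (Jensen \cite{Jen}).
Consequently, for all large $\theta$, all $\theta$-admissible
$\sigma:\bar N\to N$ and all $a\in\bar N$, some condition forces that there is
an elementary $\dot\sigma:\bar N\to N$ with $\dot\sigma(a)=\sigma(a)$ which
maps $\omega_2^{\bar N}$ cofinally into $\omega_2^V$.
\item[(F)] Let $S$ be a family of countable subsets of $H(\omega_2)$. Suppose
that for all large $\theta$, all $\theta$-admissible $\sigma:\bar N\to N$ and
all $a\in\bar N$ there is an elementary $\sigma':\bar N\to N$ with
$\sigma'(a)=\sigma(a)$ and $\ran\sigma'\cap H(\omega_2)\in S$. Then $S$ is
spread out in the sense of Fuchs, so under $\infty$-{\sf SCFA} it contains a
continuous $\in$-chain of length $\omega_1$ \cite[\S2]{Fuc}.
\end{itemize}

\begin{prp}
Assume $\diaplus$ and $\infty$-{\sf SCFA}. Then every big Souslin algebra has
two non-isomorphic small Souslin subalgebras.
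\end{prp}

\begin{proof}
Suppose that $\B^*$ is a counterexample. Using {\sf CH}, choose an increasing
sequence $(\B_\delta)_{\delta<\omega_2}$ of Souslin subalgebras of size
$\aleph_1$, taking unions at cofinality $\omega_1$, together with elements
$b_\delta\in\B_{\delta+1}\setminus\B_\delta$. Let $h_\delta(x)$ be the least
element of $\B_\delta$ above $x$. The product
$h_\delta(b_\delta)h_\delta(-b_\delta)\in\B_\delta$ is non-zero, and by Fodor's
lemma it has the same value $e$ for $\aleph_2$ many $\delta$. Keep only these
indices and renumber. For every unbounded $W\subseteq\omega_2$ we then have
\begin{equation}\label{eq:sums}
e\le\sum_{\delta\in W}b_\delta\qquad\text{and}\qquad
e\le\sum_{\delta\in W}-b_\delta .
\end{equation}
Indeed, $e-\sum_{\delta\in W}b_\delta$ lies in $\B_\gamma$ for some
$\gamma\in W$. It is disjoint from $b_\gamma$, hence from
$h_\gamma(b_\gamma)\ge e$, and so it is zero. The second inequality is
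symmetric.

Take $\omega_1$ as the underlying set of $\B_0$. For limit $\alpha<\omega_1$
choose new models $N_\alpha\in M_\alpha$ such that
$\alpha,S_\alpha\in N_\alpha$ and $M_\alpha$ contains the sets
$G_x=\{y\in\B_0\cap\alpha\mid x\le y\}$ for all $x\in L_\alpha(\B_0)$. A
\emph{pattern} on a countable set $z\subseteq\omega_2$ is a set
\[
\{\ot(z\cap\delta)\mid\delta\in z,\ x\le b_\delta\},
\]
where $x\neq0$ lies below $b_\delta$ or $-b_\delta$ for each $\delta\in z$. Let
$S$ consist of the countable $X\prec H(\omega_2)$ such that some pattern on
$X\cap\omega_2$ is not in $M_{X\cap\omega_1}$.

\emph{The set $S$ contains no continuous $\in$-chain
$(X_\alpha)_{\alpha<\omega_1}$.} Given such a chain, let
$z=\bigcup_\alpha X_\alpha\cap\omega_2$. Take $\gamma$ with
$b_\delta\in\B_\gamma$ for all $\delta\in z$, and an isomorphism
$j:\B_\gamma\to\B_0$. Well-order $Y=\{j(b_\delta)\mid\delta\in z\}$ by the
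indices. By Lemma~\ref{lm:guess} there is $\alpha$ such that
$X_\alpha\cap\omega_1=\alpha$, the set $Y\cap\alpha$ equals
$\{j(b_\delta)\mid\delta\in X_\alpha\cap\omega_2\}$, and this well-ordered set
is in $N_\alpha$. Each pattern on $X_\alpha\cap\omega_2$ is definable from it
and some $G_x$ with $x\in L_\alpha(\B_0)$, and so lies in $M_\alpha$. Thus
$X_\alpha\notin S$.

\emph{The set $S$ satisfies the hypothesis of} (F). Given $\sigma$ and $a$,
take a condition $p$ and a name $\dot\sigma$ from (J). Let $U$ be the set of
finite maps that some extension of $p$ forces to be contained in $\dot\sigma$.
Each $u\in U$ is a partial elementary map and extends within $U$ to any given
point of $\bar N$. Since $\dot\sigma$ is forced to be cofinal and $\bar N$ is
countable, there is also $\xi_u<\omega_2^{\bar N}$ such that
$\{\delta\mid u\cup\{(\xi_u,\delta)\}\in U\}$ is unbounded in $\omega_2$. By
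the c.c.c., a countable subset $W_u$ of this set satisfies \eqref{eq:sums}.

Choose a countable $U_0\subseteq U$ containing $u_0=\{(a,\sigma(a))\}$ such
that each $u\in U_0$ extends within $U_0$ to any given point of $\bar N$, and
$u\cup\{(\xi_u,\delta)\}\in U_0$ for all $\delta\in W_u$. By distributivity,
some non-zero $x\le e$ lies below $b_\delta$ or $-b_\delta$ for every
$\delta<\omega_2$ in the range of a member of $U_0$. By \eqref{eq:sums}, both
alternatives occur in $W_u$ for each $u\in U_0$.

Let $\alpha=\omega_1^{\bar N}$, and enumerate $M_\alpha$ as $(y_n)_{n<\omega}$.
We can now build $u_0\subseteq u_1\subseteq\cdots$ in $U_0$, with domains
exhausting $\bar N$, such that for $\xi=\xi_{u_n}$ we have
\[
x\le b_{u_{n+1}(\xi)}\iff\xi\notin y_n .
\]
Then $\sigma'=\bigcup_nu_n$ is elementary and
$\ran\sigma'\cap\omega_1=\alpha$. The pattern of $x$ on
$\ran\sigma'\cap\omega_2$ differs from every $y_n$. So
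$\ran\sigma'\cap H(\omega_2)\in S$, as required.

These two properties of $S$ contradict (F).
\end{proof}

By (S), therefore, $\square_{\omega_1}$ cannot simply be omitted from
Theorem~\ref{thm:big}, provided that a supercompact cardinal is consistent.
Both hypotheses of that theorem hold in $L$, so the consistency of a big, chain
homogeneous Souslin algebra is unaffected.

\subsection{Open problems}

The proof of Lemma~\ref{lm:iso} needs the club $D$ itself to be guessed. It
thus leaves open the question of \cite{SF} whether $\diamondsuit$ suffices for
a chain homogeneous Souslin algebra. Big Souslin algebras can also be obtained
from $\diamondsuit$ and a morass \cite{Not}, and the last proposition suggests
the following.

\begin{question}
Does $\diaplus$ alone imply that there is a big Souslin algebra?
\end{question}

\end{document}
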